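# A Reciprocity Law for the Shapovalov Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex Lie algebra with a triangular decomposition and a semi-infinite character $\sigma$. The inverse of the Shapovalov form defines a difference operator in the highest weight $\lambda$. We prove that this operator is inverted by the corresponding operator for the weight $-\lambda-\sigma$. For the Virasoro algebra, the conformal blocks of central charges $c$ and $26-c$ are therefore dual bases under a residue pairing, in every genus and every channel. The result applies also to Kac–Moody algebras and to truncated current Lie algebras. The proof uses the semi-infinite complex.

## 1. Overview

Let $\mathfrak g=\mathfrak g_-\oplus\mathfrak h\oplus\mathfrak g_+$ be a complex Lie algebra with triangular decomposition. Call a weight $\lambda$ *regular* if the Verma module $M(\lambda)$ is irreducible, that is, if its Shapovalov form is non-degenerate. Wilson [W] determined the regular weights of truncated current Lie algebras. At the remaining weights, with underlying algebra semisimple, multiplicities and characters are studied in [CT] and [CHZ].

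This paper concerns the regular weights. There the form has an inverse
$$S_\lambda^{-1}=\sum_{\beta\in\mathcal Q_+}S^{-1}_{\lambda,\beta},\qquad S^{-1}_{\lambda,\beta}\in M(\lambda)^{\lambda-\beta}\otimes M(\lambda)^{\lambda-\beta},$$
from which Whittaker functions, conformal blocks and invariant star products [AL] are built. We prove an exact identity for this inverse that requires neither an invariant form on $\mathfrak g$ nor a Casimir operator.

Let $\mathfrak a$ be a subalgebra of the double of $\mathfrak g$ complementary to its Borel subalgebra (cf. Section 3). The simplest choice is $\mathfrak g_-\oplus\mathfrak g_-$. There are unique elements $Z_\beta(\lambda)\in U(\mathfrak a)$ with
$$S^{-1}_{\lambda,\beta}=Z_\beta(\lambda)\,(v_\lambda\otimes v_\lambda).$$
Suppose that $\mathfrak g$ has a semi-infinite character $\sigma$; for a Kac–Moody algebra, $\sigma=2\rho$. We attach to $\mathfrak a$ an anti-automorphism $\dagger$ of $U(\mathfrak a)$ and a determinant $D=\sum_\kappa D_\kappa e^{-\kappa}$, both independent of $\lambda$. When $\mathfrak h$ acts diagonalizably, our main result reads as follows.

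**Theorem.** Let $\eta\in\mathcal Q_+$, and suppose that $\lambda$ and $\eta-\lambda-\sigma$ are regular. Then, in $U(\mathfrak a)$,
$$\sum_{\beta+\gamma+\kappa=\eta}D_\kappa\;Z_\gamma(\eta-\lambda-\sigma)^\dagger\,Z_\beta(\lambda)=\delta_{\eta,0}.$$

Theorem 5.1 is the general statement, which includes truncated current Lie algebras.

For the Virasoro algebra, let $\mathcal F_{c,d}(\Delta;q)$ be a conformal block of any genus, in any channel, with external weights $d$, internal weights $\Delta$ and sewing parameters $q=(q_e)$. The theorem gives
$$\operatorname*{Res}_{q=0}\ \mathcal F_{c,d}(\Delta;q)\,\mathcal F_{26-c,\,1-d}(1-\Delta-n;q)\,D(q)\prod_e\frac{dq_e}{q_e^2}=\delta_{n,0}\tag{1.1}$$
for every vector $n=(n_e)$ of non-negative integers. Thus each coefficient in the expansion of a series into Virasoro blocks is a single residue.

Several earlier results are close to this one.

- The duality $\lambda\leftrightarrow-\lambda-\sigma$ between Verma modules goes back to Feigin [F]; see also [S].
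- The analogue of (1.1) for hypergeometric $\mathfrak{sl}_2$ blocks is used in [HPPS]. Orthogonality of trace functions in finite type is proved in [EV].
- H. Verlinde [Ve] proposed a scalar product on Virasoro blocks, an integral over Teichmüller space involving ghosts and a theory of central charge $26-c$; see also [CEZ]. Formula (1.1) is an algebraic, chiral counterpart.

We are not aware of an earlier statement of the theorem, or of (1.1) in this generality. The proof borrows two ideas: the filtration argument of Frenkel, Garland and Zuckerman [FGZ], and the principle that a surface defines a closed state of the semi-infinite complex [AGMV].

All series here are formal. We do not prove convergence or Verlinde's integral formula; for the analytic theory when $c>25$, see [BGKRX]. Nor do we address the character problem posed in [W].

## 2. Lie Algebras with Triangular Decompositions

### 2.1. Conventions

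We use triangular decompositions in the sense of [W, §2]. Thus $\mathfrak h$ is abelian, and a subalgebra $\mathfrak h_0\subset\mathfrak h$ acts diagonalizably on $\mathfrak g_+$, with finite-dimensional root spaces $\mathfrak g^\alpha$. The positive roots are non-zero elements of a monoid $\mathcal Q_+$ generated by finitely many linearly independent elements of $\mathfrak h_0^*$. An anti-involution $\omega$ fixes $\mathfrak h$ pointwise and exchanges $\mathfrak g_+$ with $\mathfrak g_-$.

The *height* of an element of $\mathcal Q_+$ is the sum of its coordinates. A vector of weight $\lambda-\beta$ in a module with top weight $\lambda$ has *depth* equal to the height of $\beta$.

We assume that $\dim\mathfrak h<\infty$, and fix a decomposition
$$\mathfrak h=(\mathfrak h_0+\mathfrak z)\oplus\mathfrak x,$$
where $\mathfrak z$ is central in $\mathfrak g$ and $\mathfrak x$ acts nilpotently on each root space. Roots are extended to $\mathfrak h$ by zero on $\mathfrak z+\mathfrak x$. Write $\bar{\mathfrak g}=\mathfrak g/\mathfrak z$, $\bar{\mathfrak h}=\mathfrak h/\mathfrak z$ and $r=\dim\bar{\mathfrak h}$.

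The Shapovalov form on $M(\lambda)$ is determined by $(v_\lambda,v_\lambda)=1$ and $(\xi a,b)=(a,\omega(\xi)b)$. Its determinant on each weight space is polynomial in $\lambda$. Hence, if one regular weight exists, all weights outside a countable union of hypersurfaces are regular.

### 2.2. Semi-infinite characters

A *semi-infinite character* is a functional $\sigma\in\mathfrak h^*$ such that, for all positive roots $\alpha$,
$$\sigma([e,f])=\sum_\beta\operatorname{tr}\big(\operatorname{ad}f\operatorname{ad}e\,\big|\,\mathfrak g^{-\beta}\big),\qquad e\in\mathfrak g^\alpha,\ f\in\mathfrak g^{-\alpha}.\tag{2.1}$$
The sum is over the positive roots $\beta$ with $\alpha-\beta\in\mathcal Q_+$. The right side is the standard $2$-cocycle arising from normal ordering [FGZ].

**Example 2.2.** For a Kac–Moody algebra, take $\mathfrak z=\mathfrak x=0$ and $\sigma=2\rho$. Both sides of (2.1) equal $2$ on each pair $(e_i,f_i)$ of Chevalley generators. The cocycle identity and induction on height give equality in general.

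**Example 2.3.** Let $E$ be a finite non-empty set. Let $\mathfrak g$ be the sum of $|E|$ Virasoro algebras with their central elements identified:
$$[L^e_m,L^{e'}_n]=\delta_{e,e'}\Big((m-n)L^e_{m+n}+\delta_{m,-n}\tfrac{m^3-m}{12}\,C\Big).$$
Take $\mathfrak z=\mathbb CC$ and $\mathfrak x=0$. On $(L_m^e,L_{-m}^e)$, the right side of (2.1) is
$$\sum_{n=1}^m(m+n)(n-2m)=-2m-26\,\tfrac{m^3-m}{12}.$$
Hence $\sigma(L_0^e)=-1$ and $\sigma(C)=-26$.

**Example 2.4.** Suppose that $\mathfrak h=\mathfrak h_0=\mathfrak z\oplus\mathfrak h'$. Let $A=\mathbb C[t]/t^{N+1}$ with $N\ge1$, and let $\hat{\mathfrak g}=\mathfrak g\otimes A$ be the truncated current Lie algebra. The roles of $\mathfrak h_0,\mathfrak z,\mathfrak x$ are played by $\mathfrak h$, $\mathfrak z\otimes A$ and $\mathfrak h'\otimes tA$. Multiplication by $t^j$ on $A$ has trace $(N+1)\delta_{j,0}$, so
$$\hat\sigma(h\otimes t^j)=(N+1)\,\delta_{j,0}\,\sigma(h)$$
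is a semi-infinite character of $\hat{\mathfrak g}$.

From now on, a semi-infinite character $\sigma$ of $\mathfrak g$ is fixed.

## 3. Blocks

### 3.1. The double

Let $\tilde{\mathfrak g}$ be the completion of $\mathfrak g$ in which infinite sums of positive root vectors are allowed. It acts on every module whose weights lie in a set $\lambda-\mathcal Q_+$. The *double* of $\mathfrak g$ is
$$\mathfrak d=(\tilde{\mathfrak g}\oplus\tilde{\mathfrak g})/\{(z,-z):z\in\mathfrak z\}.$$
Put $\mathfrak n_\pm=\mathfrak g_\pm\oplus\mathfrak g_\pm$. Then $\mathfrak d=\mathfrak n_-\oplus\mathfrak b$, where $\mathfrak b$ is the image of the two completed Borel subalgebras.

Let $\Theta(\xi,\zeta)=(-\omega\zeta,-\omega\xi)$, and define the subalgebra
$$\mathfrak s=\{(\xi,-\omega\xi):\xi\in\mathfrak g\}\subset\mathfrak d.$$
It is spanned by the elements $\xi+\Theta\xi$, with $\xi\in\mathfrak n_+$, and $(h,-h)$, with $h\in\mathfrak h$. Contravariance of the Shapovalov form says precisely that
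$$\mathfrak s\cdot S_\lambda^{-1}=0.\tag{3.1}$$

### 3.2. The universal block

Fix a subalgebra $\mathfrak a\subset\mathfrak d$ with $\mathfrak d=\mathfrak a\oplus\mathfrak b$. The $\mathfrak d$-module $M(\lambda)\otimes M(\lambda)$ is induced from a character of $\mathfrak b$. By the Poincaré–Birkhoff–Witt theorem, there is an isomorphism of $\mathfrak a$-modules
$$u_\lambda:M(\lambda)\otimes M(\lambda)\to U(\mathfrak a),\qquad v_\lambda\otimes v_\lambda\mapsto1.$$
For regular $\lambda$ and $x\in\mathfrak h$, the *universal block* is the formal series
$$\mathcal Z_\lambda(x)=u_\lambda\big((e^x\otimes1)S_\lambda^{-1}\big)=\sum_{\beta\in\mathcal Q_+}e^{(\lambda-\beta)(x)}Z_\beta(\lambda;x).\tag{3.2}$$
Here $Z_0=1$. Each $Z_\beta(\lambda;x)$ is polynomial in the $\mathfrak x$-component of $x$, and rational in $\lambda$ with no poles at regular weights.

### 3.3. The determinant

Write $\mathfrak a=\{\xi+T\xi:\xi\in\mathfrak n_-\}$ with $T:\mathfrak n_-\to\mathfrak b$. Let $T_+$ be the component of $T$ in the completion of $\mathfrak n_+$. With $a_x=(e^{\operatorname{ad}x},1)$, put
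$$\Theta_x=a_x\Theta a_x^{-1}:\mathfrak n_+\to\mathfrak n_-.$$
On a root space of weight $\alpha$, the map $\Theta_x$ is $e^{-\alpha(x)}$ times a polynomial in $x$. Expansion in principal minors therefore defines a formal series
$$D(x)=\det(1-\Theta_xT_+)=\sum_{\kappa\in\mathcal Q_+}e^{-\kappa(x)}D_\kappa(x),\qquad D_0=1.\tag{3.3}$$

## 4. The Semi-Infinite Complex

### 4.1. Definitions

Consider the Clifford superalgebra generated by odd elements $\iota(\xi)$ and $\varepsilon(\phi)$, for $\xi$ in $\bar{\mathfrak g}$ and $\phi$ in its restricted dual. The only non-zero supercommutator is $[\iota(\xi),\varepsilon(\phi)]=\phi(\xi)$.

Let $\Lambda$ be the Fock module generated by an even vector $\mathbf 1$, with
$$\iota(\bar{\mathfrak h}+\mathfrak g_+)\mathbf 1=0,\qquad \varepsilon\big((\bar{\mathfrak h}+\mathfrak g_+)^\perp\big)\mathbf 1=0.$$
As a vector space, $\Lambda=\bigwedge\mathfrak g_-\otimes\bigwedge\bar{\mathfrak h}^*\otimes\bigwedge\mathfrak g_+^*$, where $\mathfrak g_+^*$ is the restricted dual. It is graded by $\deg\varepsilon=1$ and $\deg\iota=-1$.

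We use the following standard construction [F], [FGZ], [Vo].

**Proposition 4.1.**

1. The algebra $\mathfrak g$ acts on $\Lambda$, compatibly with its adjoint and coadjoint actions on the Clifford generators. The vector $\mathbf 1$ is a highest-weight vector of weight $\sigma$.
2. Let $V$ be a $\mathfrak g$-module with weights in a set $\lambda-\mathcal Q_+$, on which $\mathfrak z$ acts by $-\sigma$. Let $\theta$ denote the resulting action of $\bar{\mathfrak g}$ on $V\otimes\Lambda$. Choose a weight basis $(\xi_a)$ of a complement to $\mathfrak z$, with dual basis $(\xi^a)$, and put $\varepsilon^a=\varepsilon(\xi^a)$. Then
$$Q=\sum_a\big(\xi_a+\sigma(\xi_a)\big)\otimes\varepsilon^a-\frac12\sum_{a,b}1\otimes{:}\iota([\xi_a,\xi_b])\,\varepsilon^a\varepsilon^b{:}$$
satisfies $Q^2=0$ and $[Q,\iota(\xi)]=\theta(\xi)$.

Here $\sigma$ vanishes on root spaces, and normal ordering moves the annihilators of $\mathbf 1$ to the right.

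### 4.2. A vanishing lemma

**Lemma 4.2.** Let $V,V'$ be highest-weight modules such that $\mathfrak z$ acts trivially on $W=V\otimes V'\otimes\Lambda$. Each weight space of $(W,Q)$ has a finite filtration whose associated graded complex is the corresponding weight space of
$$C^\bullet(\mathfrak g_+,V)\otimes C_\bullet(\mathfrak g_-,V')\otimes\textstyle\bigwedge\bar{\mathfrak h}^*.$$
Here $C_j$ lies in degree $-j$, and the last factor has zero differential.

*Proof.* Give a monomial the level $2d+k$, where $d$ is its depth in $V\otimes\bigwedge\mathfrak g_+^*$ and $k$ is its number of factors from $\bar{\mathfrak h}^*$. The terms of $Q$ are of four kinds.

- The action of $\mathfrak g_+$ on $V$, with the cubic terms having $\xi_a,\xi_b\in\mathfrak g_+$, is the cochain differential. It preserves the level.
- The action of $\mathfrak g_-$ on $V'$, with the cubic terms having $\xi_a,\xi_b\in\mathfrak g_-$, is the chain differential. It also preserves the level.
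- Terms containing a factor from $\varepsilon(\bar{\mathfrak h}^*)$ preserve $d$ and raise $k$.
- The remaining terms are the action of $\mathfrak g_+$ on $V'$, that of $\mathfrak g_-$ on $V$, and the cubic terms with one index positive and one negative. They raise $d$ by at least one, and lower $k$ by at most one.

Filtration by level gives the claim. ∎

**Corollary 4.3.** Suppose that $\lambda$ is regular and $0\ne\eta\in\mathcal Q_+$. Then the $\mathfrak h_0$-weight-zero subcomplex of $M(\lambda)\otimes M(\eta-\lambda-\sigma)\otimes\Lambda$ is acyclic.

*Proof.* The second Verma module is free over $U(\mathfrak g_-)$, so its $\mathfrak g_-$-homology is its highest-weight line. The Shapovalov form identifies $M(\lambda)$ with the restricted dual of a free $U(\mathfrak g_+)$-module, so its $\mathfrak g_+$-cohomology is also its highest-weight line. By Lemma 4.2, all cohomology has weight $\lambda+(\eta-\lambda-\sigma)+\sigma=\eta\ne0$. ∎

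### 4.3. The functional attached to $\mathfrak a$

The super tensor product $\Lambda_2=\Lambda\otimes\Lambda$ is a $\mathfrak d$-module, with operators $\iota(\xi)$ for $\xi\in\mathfrak d$. We write $\mathbf 1$ also for $\mathbf 1\otimes\mathbf 1$.

**Lemma 4.4.** The quotient $\Lambda_2/\iota(\mathfrak a)\Lambda_2$ vanishes in negative degrees. In degree zero it is one-dimensional, spanned by $\mathbf 1$.

*Proof.* The module $\Lambda_2$ is free over $\bigwedge\iota(\mathfrak n_-)$, on the span of the monomials in the $\varepsilon$'s applied to $\mathbf 1$. For $\xi\in\mathfrak n_-$, the operator $\iota(\xi)$ raises the number of exterior factors, while $\iota(T\xi)$ lowers it. By triangularity, $\Lambda_2$ is free over $\bigwedge\iota(\mathfrak a)$ on the same span. ∎

Let $u_\Lambda$ be the functional on $\Lambda_2$ that is supported in degree zero, kills $\iota(\mathfrak a)\Lambda_2$, and has $u_\Lambda(\mathbf 1)=1$. Since $\mathfrak a$ is a subalgebra, it acts on the quotient in Lemma 4.4, preserving degree. Hence
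$$u_\Lambda\circ\xi=\chi_\sigma(\xi)\,u_\Lambda,\qquad\xi\in\mathfrak a,$$
for a character $\chi_\sigma$ of $\mathfrak a$. Define the anti-automorphism $\dagger$ of $U(\mathfrak a)$ by
$$\xi^\dagger=-\xi-\chi_\sigma(\xi),\qquad \xi\in\mathfrak a.\tag{4.5}$$

### 4.4. The vector attached to $\mathfrak s$

Let $\widehat\Lambda_2$ be the product of the weight spaces of $\Lambda_2$. Choose a weight basis $(\zeta_a)$ of $\mathfrak n_+$, with dual basis $(\zeta^a)$. Choose dual bases $(h_i)$ of $\bar{\mathfrak h}$ and $(\phi_i)$ of $\bar{\mathfrak h}^*$. Put
$$G_x=\sum_a\iota(\Theta_x\zeta_a)\,\varepsilon(\zeta^a),\qquad K=e^{G_0}\,\varepsilon(\phi_1,\phi_1)\cdots\varepsilon(\phi_r,\phi_r)\,\mathbf 1\ \in\widehat\Lambda_2.$$

**Lemma 4.6.**

1. No non-zero vector of $\widehat\Lambda_2$ of degree greater than $r$ is killed by $\iota(\mathfrak s)$.
2. The vectors of degree $r$ killed by $\iota(\mathfrak s)$ are the multiples of $K$.
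3. $\mathfrak s\cdot K=0$.

*Proof.* For $\xi\in\mathfrak n_+$ we have $e^{G_0}\iota(\xi)e^{-G_0}=\iota(\xi+\Theta\xi)$. Also, $(\phi_i,\phi_i)$ vanishes on $(h,-h)$. Hence $\iota(\mathfrak s)K=0$.

Suppose that $\iota(\mathfrak s)X=0$ with $X\ne0$, and let $X'$ be the non-zero component of $X$ of least depth. Then $X'$ is killed by $\iota(\mathfrak n_+)$ and by every $\iota(h,-h)$. So $X'$ is obtained from $\mathbf 1$ using only $\iota(\mathfrak n_-)$ and the $\varepsilon(\phi_i,\phi_i)$. Its degree is at most $r$. If the degree is $r$, then $X'$ is a multiple of the depth-zero component of $K$, and subtracting that multiple of $K$ from $X$ must give zero. This proves parts 1 and 2.

By part 2, $\mathfrak s$ acts on $K$ by a character. The character vanishes on root vectors, since these are commutators. It vanishes on $(h,-h)$, since this element acts in depth zero by $\sigma(h)-\sigma(h)$. ∎

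Write $\iota_i=\iota(h_i,0)$, so that $\iota_1\cdots\iota_rK=\pm e^{G_0}\mathbf 1$.

**Lemma 4.7.** $u_\Lambda\big((e^x\otimes1)\,e^{G_0}\mathbf 1\big)=e^{\sigma(x)}D(x)$.

*Proof.* The left side equals $e^{\sigma(x)}u_\Lambda(e^{G_x}\mathbf 1)$. It is evaluated by repeated use of $u_\Lambda\iota(\xi)=-u_\Lambda\iota(T\xi)$, for $\xi\in\mathfrak n_-$. In the coefficient of $e^{-\kappa}$, only root spaces of height at most that of $\kappa$ contribute, and the Cartan component of $T$ does not contribute. We may therefore replace $\mathfrak n_\pm$ by finite-dimensional spaces $U_\pm$.

The Fock module is then $\bigwedge(U_-\oplus U_+)$, with $\iota$ acting by exterior multiplication and $\mathbf 1=\bigwedge_a\zeta_a$. Thus
$$e^{G_x}\mathbf 1=\textstyle\bigwedge_a(\zeta_a+\Theta_x\zeta_a).$$
The functional $u_\Lambda$ is induced by the projection onto $U_+$ along the graph of $T_+$. Its value is $\det(1-T_+\Theta_x)=\det(1-\Theta_xT_+)$. ∎

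## 5. The Reciprocity Law

Define $Y_\gamma(\nu;x)\in U(\mathfrak a)$ by
$$e^{\sigma(x)}D(x)\,\mathcal Z_{-\nu-\sigma}(x)^\dagger=\sum_{\gamma\in\mathcal Q_+}e^{-(\nu+\gamma)(x)}\,Y_\gamma(\nu;x).$$

Choose the basis of $\bar{\mathfrak h}$ so that $h_1,\dots,h_m$ span $\mathfrak x$ and the remaining elements come from $\mathfrak h_0$. Let $x_1,\dots,x_m$ be the coordinates on $\mathfrak x$. Let $\partial_i$ denote differentiation of a function of the weight in the direction $\phi_i$, so that $\partial_ie^{\lambda(x)}=x_ie^{\lambda(x)}$. With multi-index notation, write
$$Z_\beta(\lambda;x)=\sum_kZ_{\beta,k}(\lambda)\,x^k,\qquad Y_\gamma(\nu;x)=\sum_kY_{\gamma,k}(\nu)\,x^k.$$

For a $U(\mathfrak a)$-valued function $\varphi$ of the weight, put
$$(\mathbf Z\varphi)(\lambda)=\sum_{\beta,k}(\partial^k\varphi)(\lambda-\beta)\,Z_{\beta,k}(\lambda),\qquad(\mathbf Y\varphi)(\lambda)=\sum_{\gamma,k}\partial^k(\varphi\,Y_{\gamma,k})(\lambda-\gamma).$$
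These operators belong to the ring of formal sums $\sum_{\beta\in\mathcal Q_+}P_\beta\tau_\beta$. Here $\tau_\beta$ is translation by $-\beta$, and $P_\beta$ is a differential operator whose rational coefficients act by right multiplication. Observe that $\mathcal Z_\lambda=\mathbf Z\,e^\lambda$.

**Theorem 5.1.** Suppose that $\mathfrak g$ has a regular weight. Then $\mathbf Z\mathbf Y=\mathbf Y\mathbf Z=1$.

*Proof.* Both operators have leading term $1$, so it suffices to prove that $\mathbf Z\mathbf Y=1$. Fix $\eta\ne0$ in $\mathcal Q_+$. We show that the coefficient of $\tau_\eta$ vanishes at each $\lambda$ for which $\lambda$ and $\eta-\lambda-\sigma$ are regular. Such $\lambda$ are Zariski dense.

Extend scalars to $\mathcal O=\mathbb C[[y_1,\dots,y_m]]$, and put
$$\nu=\lambda-\eta+\sum_{i\le m}y_i\phi_i,\qquad W=M(\lambda)\otimes M(-\nu-\sigma)\otimes\Lambda.$$
The subspace $\mathfrak z$ acts trivially on $W$, and both Shapovalov forms are invertible over $\mathcal O$.

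The weight-zero subcomplex $W^0$ is a finite complex of free $\mathcal O$-modules of finite rank. It is acyclic modulo the $y_i$ by Corollary 4.3, hence contractible. So $W^0\otimes W^0$ is acyclic. We write $Q$ and $\theta$ also for the total differential and the action of $\mathfrak d$ on
$$W\otimes W=M(\lambda)^{\otimes2}\otimes M(-\nu-\sigma)^{\otimes2}\otimes\Lambda_2.$$

**Step 1: a closed functional.** Define $\mathbf u:W\otimes W\to U(\mathfrak a)\otimes\mathcal O$ by
$$\mathbf u(a\otimes b\otimes g)=u_\Lambda(g)\,u_{-\nu-\sigma}(b)^\dagger\,u_\lambda(a).$$
Let $\xi\in\mathfrak a$. Then $\mathbf u\,\iota(\xi)=0$. Applying $\theta(\xi)$ inserts $\xi^\dagger+\xi+\chi_\sigma(\xi)$ between the two factors from $U(\mathfrak a)$, and this is zero by (4.5). Thus $\mathbf u\,\theta(\xi)=0$, and consequently $\mathbf u\,Q\,\iota(\xi)=0$.

The map $\mathbf uQ$ is supported in degree $-1$. By Lemma 4.4, every vector of that degree lies in $\iota(\mathfrak a)(W\otimes W)$. Therefore
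$$\mathbf uQ=0.\tag{5.2}$$

**Step 2: a closed vector.** In the product of the weight spaces of $W\otimes W$, let
$$\Omega=S_\lambda^{-1}\otimes S_{-\nu-\sigma}^{-1}\otimes K.$$
By (3.1) and Lemma 4.6, $\Omega$ is killed by $\theta(\mathfrak s)$ and $\iota(\mathfrak s)$. Hence $Q\Omega$ is killed by $\iota(\mathfrak s)$. It has degree $r+1$, so it vanishes by Lemma 4.6(1), applied to each coefficient with respect to weight bases of the Verma factors.

The component $\Omega_0\in W^0\otimes W^0$ of $\Omega$ is therefore closed. For $i>m$, the operator $[Q,\iota_i]=\theta(h_i,0)$ vanishes on $W^0\otimes W^0$. Hence $\iota_{m+1}\cdots\iota_r\Omega_0$ is also closed. By acyclicity,
$$\iota_{m+1}\cdots\iota_r\Omega_0=QB\quad\text{for some }B\in W^0\otimes W^0.\tag{5.3}$$

**Step 3: the pairing.** For $x\in\mathfrak x$, put
$$P(x)=\sum_{\beta+\gamma=\eta}Y_\gamma(\nu;x)\,Z_\beta(\lambda;x).$$
By (3.2) and Lemma 4.7,
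$$\mathbf u\big(e^{\theta(x,0)}\iota_1\cdots\iota_r\Omega_0\big)=\pm\,e^{-\sum x_iy_i}P(x).$$
Substitute (5.3), and move $Q$ to the left. It commutes with $e^{\theta(x,0)}$, and is killed on the left by (5.2). Passing $\iota_i$ produces $\theta(h_i,0)$, which acts on the exponential as $\partial/\partial x_i$. Thus
$$e^{-\sum x_iy_i}P(x)=\sum_{i\le m}\pm\frac{\partial}{\partial x_i}\,\mathbf u\big(e^{\theta(x,0)}\iota_1\cdots\widehat{\iota_i}\cdots\iota_mB\big).$$
On $W^0$, the element $x$ acts as $-\sum x_iy_i$ plus a nilpotent operator. It follows that
$$P=\sum_{i\le m}\Big(\frac{\partial}{\partial x_i}-y_i\Big)P_i\tag{5.4}$$
for polynomials $P_i$ in $x$ with coefficients in $U(\mathfrak a)\otimes\mathcal O$. In particular, $P=0$ if $\mathfrak x=0$.

**Step 4: conclusion.** Define a linear map $R$ by $R\big(x^kg(y)\big)=(\partial_y^kg)(0)$. By the Leibniz rule, $R$ kills the image of each operator $\partial/\partial x_i-y_i$.

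The contribution of $\tau_\eta$ to $(\mathbf Z\mathbf Y\varphi)(\lambda)$ is
$$\sum_{\beta+\gamma=\eta}\ \sum_{k,l}\partial^{k+l}(\varphi\,Y_{\gamma,l})(\lambda-\eta)\,Z_{\beta,k}(\lambda)=R\big(\varphi(\nu)P\big).$$
Since $\varphi(\nu)$ is independent of $x$, this vanishes by (5.4). ∎

When $\mathfrak x=0$, the equation $P=0$ is the theorem of the Overview. Applying $\mathbf Y\mathbf Z=1$ to $e^\lambda$ gives the expansion of an exponential into blocks.

**Corollary 5.5.** Suppose that $\lambda-\gamma$ and $\gamma-\lambda-\sigma$ are regular for all $\gamma\in\mathcal Q_+$. Then
$$e^\lambda=\sum_{\gamma,k}\partial_\nu^k\big(\mathcal Z_\nu\,Y_{\gamma,k}(\nu)\big)\Big|_{\nu=\lambda-\gamma}.$$

Scalar blocks are obtained by applying a character $\chi$ of $\mathfrak a$. By (4.5), $\chi(a^\dagger)=\chi^\vee(a)$ for $a\in U(\mathfrak a)$, where
$$\chi^\vee=-\chi-\chi_\sigma\quad\text{on }\mathfrak a.\tag{5.6}$$

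## 6. Reciprocity for Particular Algebras

### 6.1. Kac–Moody algebras

Take $\mathfrak a=\mathfrak n_-$. Then $T=0$ and $D=1$. The functional $u_\Lambda$ is supported in depth zero, so $\chi_\sigma=0$ and $\dagger$ is the antipode. The element $Z_\beta(\lambda)$ is $S^{-1}_{\lambda,\beta}$ itself, regarded in $U(\mathfrak g_-)\otimes U(\mathfrak g_-)$.

**Corollary 6.1.** Let $\mathfrak g$ be a Kac–Moody algebra, not necessarily symmetrizable. If $\lambda$ and $\eta-\lambda-2\rho$ are regular, then
$$\sum_{\beta+\gamma=\eta}\big(S^{-1}_{\eta-\lambda-2\rho,\,\gamma}\big)^\dagger\,S^{-1}_{\lambda,\beta}=\delta_{\eta,0}\quad\text{in }U(\mathfrak g_-)\otimes U(\mathfrak g_-).$$

Applying a character of $\mathfrak n_-$ gives a constant-term orthogonality relation for formal Whittaker functions.

### 6.2. The Virasoro algebra

Let $\Gamma$ be a finite trivalent graph with a non-empty set $E$ of edges, and possibly with loops and legs. To each vertex attach a copy of $\mathbb P^1$ with three marked points, one for each incident half-edge or leg. At each marked point choose a Möbius coordinate $z$ vanishing there, and write $L_n=-z^{n+1}\partial_z$.

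Let $\mathfrak g$ be as in Example 2.3. After orienting the edges, $\mathfrak d$ is the sum of $\mathbb CC$ and one copy of $\mathbb C((z))\partial_z$ for each half-edge. Let $\mathfrak a$ consist of the rational vector fields on the spheres that have poles only at half-edges and vanish at the legs. Embed $\mathfrak a$ in $\mathfrak d$ by Laurent expansion, with zero central component.

This is a subalgebra. Indeed, the Virasoro cocycle is a multiple of the residue of the Möbius-invariant form $\xi'''\zeta\,dz$, whose residues on a sphere sum to zero. Moreover $\mathfrak d=\mathfrak a\oplus\mathfrak b$, because the sheaf of vector fields vanishing at three points is $\mathcal O_{\mathbb P^1}(-1)$, which has no cohomology.

For a leg $l$, let $\xi_l$ be the coefficient of $L_0$ in the expansion of $\xi$ at $l$. External weights $d=(d_l)$ define the character
$$\chi_d(\xi)=-\sum_ld_l\,\xi_l.$$
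The identity $\chi_d(u_\lambda(\xi a))=\chi_d(\xi)\chi_d(u_\lambda(a))$ is the Ward identity for the product of the three-point forms, with primary fields at the legs. Put $\lambda(C)=c$, $\lambda(L_0^e)=\Delta_e$ and $x=\sum_e(\log q_e)L_0^e$. Then
$$\mathcal F_{c,d}(\Delta;q)=\chi_d\big(\mathcal Z_\lambda(x)\big)\in q^\Delta\,\mathbb C[[q]]$$
is the usual conformal block of $\Gamma$ in the sewing frame, with leading coefficient $1$.

**Lemma 6.2.** The character $\chi_\sigma$ equals $\chi_d$ with every $d_l=-1$.

*Proof.* Enlarge $\mathfrak d$ and $\Lambda_2$ by one factor for each leg. Let $\mathfrak a'$ be the algebra of vector fields with poles allowed at all marked points. It is complementary to the enlarged Borel subalgebra, so the construction of Section 4.3 gives a functional $u'$.

The algebra $\mathfrak a'$ is perfect. On a sphere with a marked point at infinity, this follows from
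$$[\partial_z,zb\,\partial_z]-[z\partial_z,b\,\partial_z]=2b\,\partial_z.$$
Hence $u'$ is $\mathfrak a'$-invariant.

Insert $\mathbf 1$ at every leg. The resulting functional on $\Lambda_2$ kills $\iota(\mathfrak a)\Lambda_2$, since $\iota(L_n)\mathbf 1=0$ for $n\ge0$. It therefore equals $u_\Lambda$. A field $\xi\in\mathfrak a$ acts on the vector $\mathbf 1$ at $l$ by $-\xi_l$, so invariance gives $\chi_\sigma(\xi)=\sum_l\xi_l$. ∎

By (5.6), $\chi_d^\vee=\chi_{1-d}$. Theorem 5.1 and Example 2.3 now give the following.

**Corollary 6.3.** Formula (1.1) holds for every graph $\Gamma$, all complex $c$ and $d$, and all $n\in\mathbb N^E$, provided that the Verma modules on the edges of the two blocks are irreducible. If this is so for all $n$, and also with $\Delta+n$ in place of $\Delta$ in the first block, then every $H\in q^\Delta\mathbb C[[q]]$ has the expansion
$$H=\sum_{n\in\mathbb N^E}a_n\,\mathcal F_{c,d}(\Delta+n;q),\qquad a_n=\operatorname*{Res}_{q=0}\ H\,\mathcal F_{26-c,\,1-d}(1-\Delta-n;q)\,D(q)\prod_e\frac{dq_e}{q_e^2}.$$

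**Example 6.4.** Consider a sphere with a leg at $1$ and half-edges at $0$ and $\infty$, with coordinates $z$ and $1/z$. The element of $\mathfrak a$ with polar part $L_{-n}$ at $0$ is $L_{-n}-L_0$. Its expansion at $\infty$ is $-L_n+L_0$.

Thus $\Theta_xT_+$ carries $L_{-n}$ one step along a chain of such spheres, multiplying it by $q_e^n$. For the comb channel in genus zero this operator is nilpotent, so $D=1$. For the necklace channel in genus one, the two directions give
$$D=\prod_{n\ge1}(1-\mathbf q^n)^2,\qquad\mathbf q=\prod_eq_e.$$

For the four-point block, the first coefficient is $(\Delta+a)(\Delta+a')/2\Delta$, where $a=d_2-d_1$ and $a'=d_3-d_4$. The case $n=1$ of (1.1) says that it changes sign under $(\Delta,a,a')\mapsto(-\Delta,-a,-a')$. For the one-point torus block, the case $n=1$ reads
$$\Big(1+\frac{d(d-1)}{2\Delta}\Big)+\Big(1-\frac{d(d-1)}{2\Delta}\Big)-2=0.$$

### 6.3. Truncated current Lie algebras

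Let $\hat{\mathfrak g}$ be as in Example 2.4. Suppose that $\mathfrak g$ is non-degenerately paired: each bracket $\mathfrak g^\alpha\times\mathfrak g^{-\alpha}\to\mathfrak h$ is a non-degenerate form times a non-zero element $\mathbf h(\alpha)$. Wilson's theorem [W] states that $\lambda\in\hat{\mathfrak h}^*$ is regular if and only if
$$\lambda\big(\mathbf h(\alpha)\otimes t^N\big)\ne0\quad\text{for all positive roots }\alpha.\tag{6.5}$$

**Corollary 6.6.** Let $\mathfrak a$ be any complementary subalgebra for $\mathfrak g$, with determinant $D$. Then $\mathfrak a\otimes A$ is a complementary subalgebra for $\hat{\mathfrak g}$, with determinant $D^{N+1}$. The expansion of Corollary 5.5 holds at every regular weight of $\hat{\mathfrak g}$.

*Proof.* The operator $\Theta_xT_+$ for $\hat{\mathfrak g}$ is $A$-linear, and reduces modulo $t$ to the operator for $\mathfrak g$. Filtration by powers of $t$ gives the determinant. The roots and $\hat\sigma$ vanish on $\mathfrak h\otimes t^N$. So (6.5) for $\lambda$ implies (6.5) for all $\lambda-\gamma$ and $\gamma-\lambda-\hat\sigma$. ∎

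For the truncated Virasoro algebra, the proof of Lemma 6.2 applies to the perfect algebra $\mathfrak a'\otimes A$. External weights are therefore dualized by the same rule as internal ones.

When $N=1$, this is the algebra $\mathfrak{bms}_3$, with $M_n=L_n\otimes t$. Write $(\Delta,\xi)$ for the eigenvalues of $(L_0,M_0)$, and $(c_L,c_M)$ for those of $(C,C\otimes t)$. The reciprocity is
$$(c_L,\,c_M;\ \Delta,\,\xi)\longleftrightarrow(52-c_L,\,-c_M;\ 2-\Delta,\,-\xi).$$
These blocks have been computed in expansions at large central charge [BGZ], [Y]. The inversion formula of Corollary 6.6 is exact at finite central charge.

## Appendix. Irreducible Quotients

Suppose that $\mathfrak x=0$. The regularity of $\lambda$ can then be dropped from the orthogonality relation.

Let $L(\lambda)$ be the irreducible quotient of $M(\lambda)$. Suppose that $\chi\circ u_\lambda$ factors through $L(\lambda)\otimes L(\lambda)$; for the Virasoro algebra, this is the condition imposed by the fusion rules. Define scalars $Z^L_\beta$ by evaluating this functional on the components of the inverse form of $L(\lambda)$.

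**Proposition A.1.** If $\eta\in\mathcal Q_+$ and $\eta-\lambda-\sigma$ is regular, then
$$\sum_{\beta+\gamma=\eta}\chi\big(Y_\gamma(\lambda-\eta)\big)\,Z^L_\beta=\delta_{\eta,0}.$$

*Proof.* We may assume that $\eta\ne0$. Put $M'=M(\eta-\lambda-\sigma)$ and $W=L(\lambda)\otimes M'\otimes\Lambda$. Let $W_{\mathrm{rel}}\subset W^0$ be the subcomplex killed by $\iota(\bar{\mathfrak h})$.

Steps 1 and 2 of the proof of Theorem 5.1 again give a closed functional and a closed vector $\iota_1\cdots\iota_r\Omega_0$. This vector lies in $W_{\mathrm{rel}}\otimes W_{\mathrm{rel}}$, and the pairing is the stated sum up to sign. It suffices to show that $W_{\mathrm{rel}}$ is acyclic.

The filtration of Lemma 4.2 restricts to $W_{\mathrm{rel}}$, with the factor $\bigwedge\bar{\mathfrak h}^*$ omitted. Since $M'$ is free over $U(\mathfrak g_-)$, the cohomology of $W_{\mathrm{rel}}$ is a subquotient of the weight space $H^\bullet(\mathfrak g_+,L(\lambda))^{\lambda-\eta}$. This lies in positive degrees, because $L(\lambda)$ has no singular vector of weight $\lambda-\eta$.

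Now exchange the two modules in Lemma 4.2. Since $M'$ is irreducible, its $\mathfrak g_+$-cohomology is its highest-weight line. The cohomology of $W_{\mathrm{rel}}$ is thus also a subquotient of $H_\bullet(\mathfrak g_-,L(\lambda))$, which lies in non-positive degrees. Hence it is zero. ∎
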